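# Monitors and Retracts: A Fully Abstract Untyped Semantics for Higher-Order Polymorphism

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that polymorphic types can be enforced exactly at run time. Each type $A$ of System F$\omega$, with recursion and the usual data types, is assigned an *importer* ${\uparrow}_A$ and an *exporter* ${\downarrow}_A$ in the untyped $\lambda$-calculus with sealing. Erasing a typed term and exporting it is a fully abstract compilation. The compiler of Sumii and Pierce is known to lack this property. Ours differs in that untyped code must name the type at which it instantiates a quantifier. The composite of the two monitors is an idempotent whose fixed points are exactly the limits of typed terms. This extends Scott's interpretation of types as idempotents to higher order, as asked by Barenbaum. We also prove that in the pure $\lambda$-calculus such an extension is observationally degenerate.

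## 1 Introduction

A type may be read as a rule of conduct for untyped programs. On this reading, the meaning of a type $A$ is itself a program, which watches another program and holds it to $A$. This paper asks whether such a program can be *exact*: it should admit every behaviour of a term of type $A$, and nothing else. For simple types this is known to be possible [7]. We show that it is possible for impredicative and higher-order polymorphism.

**Verifiers and generators.** Barenbaum [2] assigns two untyped programs to each proposition of second- or higher-order logic. A *verifier* tests a candidate proof, and a *generator* supplies it with generic inputs. Every proof passes the test, and a pure normalizing term passes only if its normal form is a proof. A verifier, however, only delivers a verdict. It returns no value for later use, and the theory does not cover programs with infinite behaviour. Among the further directions listed in [2] are the use of such programs as run-time type checks and the following problem.

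**Types as idempotents.** Scott [20] interprets a type $A$ as an idempotent untyped operator $E_A$, and a term of type $A$ as a fixed point of $E_A$. Function types are given by
$$E_{A\to B}\,f\,x \;=\; E_B\,(f\,(E_A\,x)).$$
Barenbaum asks whether this can be carried to second- and higher-order logic. Certain domains do support polymorphism by retractions [19, 15, 1, 4]. Their retracts, though, contain elements foreign to the typed calculus, such as polymorphic functions that inspect their type argument.

**Sealing and the universal type.** A parallel question is older in programming languages. Pierce and Sumii [18, 21] compile System F into an untyped calculus by erasing types and adding a wrapper that seals values of abstract type. They conjectured that this compiler is *fully abstract*, that is, that it preserves and reflects contextual equivalence. Devriese, Patrignani and Piessens [5, 6] refuted the conjecture using the type
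$$\mathsf{Univ} \;=\; \exists b.\,\forall a.\,(a\to b)\times(b\to a).$$
No type of System F can store and return values of every type, but an untyped attacker can pretend to have one by supplying two identity functions. They trace the failure to the presence of this universal type in the target language.

**Declaring types.** We keep the untyped target and remove the attack. In Barenbaum's calculus, evidence states the type at which it uses a quantifier. We impose the same duty on untyped code, which must pass a *descriptor* of a type whenever it chooses one. The wrapper then monitors the values of that type against the descriptor. A descriptor can mention only abstract types that already exist, so the lexical scope of type variables is respected.

**Contributions.** The main results are the following.

1. **Full abstraction** (Thm. 4.2). Erasure followed by a wrapper depending only on the type is a fully abstract compiler from System F$\omega$, with recursion, products, sums, existential and recursive types, into the untyped calculus with sealing. The same holds for System F.
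2. **Completeness** (Thm. 3.8). Every untyped program, once imported at type $A$, is a limit of terms of type $A$. No normalization hypothesis is needed.
3. **Idempotent semantics** (Thms. 5.1 and 5.2). A single program interprets all types as idempotents, and their fixed points are exactly the limits of typed terms. In the pure $\lambda$-calculus, a program of this kind makes every type the identity or every type a singleton.

We know of no earlier fully abstract, wrapper-based compilation of System F into an untyped calculus. The proof uses no logical relation. It runs the attacker symbolically and reads a typed term off the run.

**Structure of the paper.** Sec. 2 fixes the calculi. Sec. 3 defines the monitors and proves them sound and complete. Sec. 4 derives full abstraction, and Sec. 5 treats idempotents. Sec. 6 discusses related work and limitations. The appendices contain the remaining proofs.

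## 2 Preliminaries

Except in Thm. 5.2 and Appendix B, evaluation is call-by-value, from left to right, and deterministic up to the choice of fresh keys. Variables count as values, and $\mathcal E$ ranges over evaluation contexts. A closed term *halts* if it evaluates to a value. A stuck term does not halt.

Closed terms are *contextually equivalent*, written $e\approx e'$, if $C[e]$ and $C[e']$ halt together for every closed context $C$. A *test* is a closed value $t$, to be applied to the term under study. For terms of type $A$, it has type $A\to 1$. The next lemma is standard [12] and holds in all our calculi (see Appendix A).

**Lemma 2.1 (Context lemma).** *$e\approx e'$ if and only if $t\,e$ and $t\,e'$ halt together for every test $t$.*

In particular, two closed terms are equivalent if they have a common reduct or if neither halts. We call $e$ the *limit* of a sequence $(e_j)$ if, for every test $t$, the term $t\,e$ halts exactly when $t\,e_j$ halts for all sufficiently large $j$.

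**The typed calculus ($\mathcal L$).** Kinds are built from $*$ by arrows. Types are well-kinded and taken up to $\beta$-conversion:
$$A,B ::= a \mid \lambda a.A \mid A\,B \mid A\to B \mid \forall a.A \mid 1 \mid A\times B \mid A+B \mid \exists a.A \mid \mu a.A .$$
Bound variables carry kinds, and $\mu$ binds at kind $*$. A type of kind $*$ is *neutral* (headed by a variable), *negative* ($\to$, $\forall$), or *positive*. A positive type $P$ has constructors $c(\vec a;\vec B)$, with type parameters $\vec a$ and field types $\vec B$:

| $P$ | constructors |
|---|---|
| $1$ | $\star(\,;\,)$ |
| $A\times B$ | $\mathsf{pair}(\,;A,B)$ |
| $A+B$ | $\mathsf{inl}(\,;A)$, $\mathsf{inr}(\,;B)$ |
| $\exists a.A$ | $\mathsf{pack}(a;A)$ |
| $\mu a.A$ | $\mathsf{fold}(\,;A[\mu a.A/a])$ |

Terms are explicitly typed, with the usual rules, although we omit most annotations:
$$M,N ::= x \mid \mathsf{fun}\,f\,x.M \mid M\,N \mid \Lambda a.M \mid M\,A \mid c(\vec A;\vec M) \mid \mathsf{case}\ M\ \mathsf{of}\ \{c(\vec a;\vec x)\Rightarrow N_c\}.$$
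Here $\mathsf{fun}\,f\,x.M$ is a recursive function. It provides $\lambda$, $\mathsf{let}$, and a divergent term $\Omega$ of every type. Values $V$ are variables, functions, type abstractions, and terms $c(\vec A;\vec V)$. An *input* $I$ is a value or a type.

All our proofs apply unchanged if $\mathcal L$ is restricted to the kind $*$, or if some of $\times,+,\exists,\mu$ are omitted. Descriptors then range over the types of that fragment.

**The untyped calculus ($\lambda_{\mathsf{seal}}$).** This is the calculus of Sumii and Pierce [21], with unit, pairs and sums as data. Besides functions and case analysis, it has three operations:

- $\mathsf{new}$ evaluates to a fresh *key*.
- $\mathsf{seal}_\kappa(v)$ is a value, for a key $\kappa$ and a value $v$.
- Unsealing takes a key and a sealed value. It passes the contents to one branch if the keys agree, and takes a second branch otherwise.

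An operation applied to a value of the wrong shape is stuck. We represent $\mathsf{pack}$ by $\mathsf{pair}$ and $\mathsf{fold}$ by $\mathsf{inl}$.

The *erasure* $|M|$ of a typed term turns type abstractions into abstractions over an unused variable, and type arguments into $\star$. Recursion is erased by
$$|\mathsf{fun}\,f\,x.M|=\lambda y.\,D\,D\,y, \qquad D=\lambda s.\lambda x.\,|M|[\lambda y.\,s\,s\,y/f].$$
Erasure commutes with substitution and turns each step into at least one step.

## 3 Monitors for Higher-Order Polymorphism

This section defines the monitors and establishes **soundness** (Thm. 3.5) and **completeness** (Thm. 3.8).

**Names and descriptors.** Fix a *master key* $k$. A *name* $n$ is another key, together with a kind. An *interface type* $\sigma,\tau$ is a closed type in which names may occur as constants. We write $\nu$ for the neutral ones, $n\,\sigma_1\cdots\sigma_m$.

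The *certificate* of $n$ is $\mathsf{seal}_k(\mathsf{inl}(n,\text{kind of }n))$. A *descriptor* of $\sigma$ is the syntax tree of a type expression for $\sigma$, coded as data. It uses de Bruijn indices for bound variables and certificates for names. We write $\ulcorner\sigma\urcorner$ for the descriptor of the normal form.

A program holding $k$ can parse, kind-check, instantiate, normalize and compare descriptors. These are computable operations on finite trees, and two names can be compared by sealing with one and unsealing with the other. We write $\mathsf{read}(d)$ for the type described by $d$. Reading gets stuck if $d$ is not a descriptor of the expected kind.

**Definition 3.1 (Monitors).** The *exporter* ${\downarrow}_\tau$ and *importer* ${\uparrow}_\tau$ are mutually recursive programs, taking $\ulcorner\tau\urcorner$ as a parameter, that behave as follows:
$$\begin{aligned}
{\downarrow}_\nu\, v &= \mathsf{seal}_k(\mathsf{inr}(\ulcorner\nu\urcorner,v))\\
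{\uparrow}_\nu\, \mathsf{seal}_k(\mathsf{inr}(\ulcorner\nu\urcorner,v)) &= v\\
{\downarrow}_{\sigma\to\tau}\, v &= \lambda x.\,{\downarrow}_\tau(v\,({\uparrow}_\sigma x))\\
{\uparrow}_{\sigma\to\tau}\, w &= \lambda x.\,{\uparrow}_\tau(w\,({\downarrow}_\sigma x))\\
{\downarrow}_{\forall a.\tau}\, v &= \lambda d.\,{\downarrow}_{\tau[\mathsf{read}(d)/a]}(v\,\star)\\
{\uparrow}_{\forall a.\tau}\, w &= \lambda u.\,\mathsf{let}\ n=\mathsf{new}\ \mathsf{in}\ {\uparrow}_{\tau[n/a]}(w\,\ulcorner n\urcorner)\\
{\downarrow}_P\, c(\vec\star,\vec v) &= \mathsf{let}\ \vec n=\mathsf{new}\ \mathsf{in}\ c(\ulcorner\vec n\urcorner,\ {\downarrow}_{\vec\tau[\vec n/\vec a]}\vec v)\\
{\uparrow}_P\, c(\vec d,\vec w) &= c(\vec\star,\ {\uparrow}_{\vec\tau[\mathsf{read}(\vec d)/\vec a]}\vec w).
\end{aligned}$$
In the last two clauses, $c(\vec a;\vec\tau)$ is a constructor of $P$, and the fields are treated one by one. In all other cases the monitor gets stuck. The *compilation* of a closed term $M:A$ is
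$$\mathsf{comp}(M)\;=\;\mathsf{let}\ k=\mathsf{new}\ \mathsf{in}\ {\downarrow}_A|M|.$$

Importers and exporters follow the verifiers and generators of [2], except that they carry a value along. At simple types they are the usual higher-order contracts [8].

**Example 3.2 (The universal type).** Suppose a compiled program expects an argument of type $\mathsf{Univ}$, and the attacker offers two identity functions. The attacker must first declare a type $\sigma$ for $b$. When the program later instantiates $a$, the monitor creates a name $n$, which does not occur in $\sigma$.

The first identity function hands a value sealed at $n$ to ${\uparrow}_\sigma$. If $\sigma$ is neutral or positive, the value is rejected. If $\sigma$ is negative, it is wrapped in a function. The second identity function then returns a function, which ${\uparrow}_n$ rejects.

**The metacalculus ($\mathcal M$).** To reason about the monitors we use a calculus with a typed side and an untyped side, in the manner of [14, 13]. They extend $\mathcal L$ and $\lambda_{\mathsf{seal}}$ as follows:

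| side | new terms | new values |
|---|---|---|
| typed | ${\uparrow}_\tau e$ | $\langle{\uparrow}_\tau w\rangle$ for negative $\tau$ |
| untyped | ${\downarrow}_\tau M$ | $\langle{\downarrow}_\tau V\rangle$ for negative or neutral $\tau$; certificates |

We call ${\uparrow}_\tau$ and ${\downarrow}_\tau$ *boundaries*, and evaluation proceeds under them. The key $k$ and the names are not available as keys on the untyped side. Untyped operations see $\langle{\downarrow}_\tau V\rangle$ as a function when $\tau$ is negative. They see certificates and *tokens* $\langle{\downarrow}_\nu V\rangle$ as values sealed with a key that they lack.

A store assigns to each name an *alias*, which is a type of $\mathcal L$ of the same kind. Let $\tau^\circ$ result from replacing names by their aliases. The terms ${\uparrow}_\tau e$ and $\langle{\uparrow}_\tau w\rangle$ have type $\tau^\circ$. The argument of ${\downarrow}_\tau$ must have type $\tau^\circ$. **Nothing else is required of untyped terms.** Besides the rules of the two sides, we have:
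$$\begin{array}{lrcll}
(1)& {\uparrow}_\tau w &\to& \langle{\uparrow}_\tau w\rangle & \tau\text{ negative}\\
(2)& {\downarrow}_\tau V &\to& \langle{\downarrow}_\tau V\rangle & \tau\text{ negative or neutral}\\
(3)& {\uparrow}_\nu\langle{\downarrow}_\nu V\rangle &\to& V\\
(4)& \langle{\uparrow}_{\sigma\to\tau}w\rangle\,V &\to& {\uparrow}_\tau(w\,({\downarrow}_\sigma V))\\
(5)& \langle{\downarrow}_{\sigma\to\tau}V\rangle\,w &\to& {\downarrow}_\tau(V\,({\uparrow}_\sigma w))\\
(6)& \langle{\uparrow}_{\forall a.\tau}w\rangle\,A &\to& {\uparrow}_{\tau[n/a]}(w\,\ulcorner n\urcorner) & n\text{ fresh, with alias }A\\
(7)& \langle{\downarrow}_{\forall a.\tau}V\rangle\,d &\to& {\downarrow}_{\tau[\sigma/a]}(V\,\sigma^\circ) & \sigma=\mathsf{read}(d)\\
(8)& {\downarrow}_P\,c(\vec A;\vec V) &\to& c(\ulcorner\vec n\urcorner,{\downarrow}_{\vec\tau[\vec n/\vec a]}\vec V) & \vec n\text{ fresh, with aliases }\vec A\\
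(9)& {\uparrow}_P\,c(\vec d,\vec w) &\to& c(\vec\sigma^\circ;{\uparrow}_{\vec\tau[\vec\sigma/\vec a]}\vec w) & \vec\sigma=\mathsf{read}(\vec d)
\end{array}$$

We shall run typed terms that have free typed variables and free type variables, on which aliases may depend. We never run a term with free untyped variables. An *error* is an untyped operation, an importer, or a reading of a descriptor that is stuck on unsuitable untyped values.

**Lemma 3.3 (Runs).** *Reduction preserves types. The run of a typed term has exactly one of four outcomes:*

1. *it* fails, *meaning that it is infinite or ends in an error;*
2. *it returns a value $V$;*
3. *it stops at a call $\mathcal E[x\,I]$;*
4. *it stops at a term that* needs $x$, *namely $\mathcal E[\mathsf{case}\ x\ \mathsf{of}\ldots]$ or $\mathcal E[{\downarrow}_P x]$.*

*Steps and errors persist when values are substituted for typed variables. Neither aliases nor the types written on the typed side affect which step is taken.*

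*Proof.* If $\tau$ is not neutral, then $\tau^\circ$ has the same main connective, and the field types of $P^\circ$ are the images of those of $P$. Preservation for (6)–(9) follows from $(\tau[\sigma/a])^\circ=\tau^\circ[\sigma^\circ/a]$. In (3), both boundaries have the same index. The other cases are as usual.

A typed value other than a variable has the shape prescribed by its type, so a well-typed operation on it is a redex. This leaves the four outcomes listed.

An error depends only on the indices of boundaries and on the parts of untyped values outside their boundaries. Typed variables do not occur in those parts, so errors persist under substitution. The remaining claims are read off the rules. ∎

Extend erasure to $\mathcal M$ by sending boundaries to the programs of Def. 3.1. The following lemma is proved in Appendix A.

**Lemma 3.4 (Implementation).** *A closed term of $\mathcal M$ halts if and only if its erasure halts in $\lambda_{\mathsf{seal}}$.*

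### 3.1 Soundness of $\mathcal L$ with respect to the monitors

Soundness says that the monitors never interfere with well-typed code. For a term $M$ of $\mathcal L$, let $M^\sharp$ be its *type-passing* translation into $\lambda_{\mathsf{seal}}$. It is defined like erasure, except that type variables become ordinary variables and each type argument becomes its descriptor, with those variables at the corresponding leaves. The term $M^\sharp$ does not mention $k$.

**Theorem 3.5 (Soundness).** *Let $M:A$ be a closed term and $K:A\to1$ a closed term of $\mathcal L$. Each of the terms*
$$K^\sharp\,({\downarrow}_A M),\qquad K\,({\uparrow}_A M^\sharp),\qquad K\,({\uparrow}_A{\downarrow}_A M)$$
*halts if and only if $K\,M$ halts.*

*Proof.* Let $\mathcal H$ be the variant of $\mathcal M$ whose untyped side is replaced by a second, *outer* copy of $\mathcal L$. Outer types may contain names. A boundary with index $\tau$ connects the outer type $\tau$ with the inner type $\tau^\circ$. The rules are (1)–(9), with types in place of descriptors.

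Reduction in $\mathcal H$ preserves types. A closed outer value of type $\tau$ is:

- a token with index $\tau$, if $\tau$ is neutral;
- a constructor value, if $\tau$ is positive;
- an abstraction or a bracketed value, if $\tau$ is negative.

So no error occurs, and a closed term of $\mathcal H$ either halts or runs forever. Applying $\sharp$ to the outer side maps values to values and each step to at least one step of $\mathcal M$. Hence $H$ halts if and only if $H^\sharp$ does. The three terms in the statement have the form $H^\sharp$.

Let $\varphi:\mathcal H\to\mathcal L$ delete all boundaries and brackets and replace names by their aliases. It sends each of these three terms $H$ to $K\,M$, and it preserves values and evaluation contexts. Steps (1)–(9) leave $\varphi(H)$ unchanged. Every other step, which we call *proper*, becomes one step of $\mathcal L$.

It remains to exclude an infinite sequence of steps (1)–(9). Call a closed term *settled* if it is a value or its next step is proper.

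- A boundary applied to a value reaches a value by steps (1)–(9). This follows by induction on that value.
- An application of a value to an input settles. Use induction on the number of brackets around the function. Rules (4)–(7) remove one bracket, and the new argument is converted by the previous item.
- Every closed term settles, by structural induction. Treat its immediate subterms in evaluation order. If one reaches a proper step, we are done. Otherwise they become values, and the whole term is settled or falls under one of the previous items.

Thus an infinite run of $H$ has infinitely many proper steps, and $\varphi(H)$ diverges. A finite run of $H$ ends in a value, and then $\varphi(H)$ halts. ∎

### 3.2 Completeness of $\mathcal L$ with respect to the monitors

Completeness says that untyped code gains nothing from being untyped. We run it against unknown typed values and record each use of an unknown. Lemma 3.3 will ensure that the record is well typed.

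**Definition 3.6 (Approximants).** Let $N$ be a typed term of $\mathcal M$. For $j\le0$, put $T_j(N)=\Omega$. For $j>0$, run $N$ and define $T_j(N)$ according to the outcome:

| outcome | $T_j(N)$ |
|---|---|
| fails | $\Omega$ |
| returns $V$ | $S_{j-1}(V)$ |
| stops at $\mathcal E[x\,I]$ | $\mathsf{let}\ y=x\,S_{j-1}(I)\ \mathsf{in}\ T_{j-1}(\mathcal E[y])$ |
| stops at $N'$, needing $x$ | $\mathsf{case}\ x\ \mathsf{of}\ \{c(\vec a;\vec y)\Rightarrow T_{j-1}(N'[c(\vec a;\vec y)/x])\}$ |

On inputs, put $S_j(x)=x$, $S_j(A)=A$ and $S_j(c(\vec A;\vec V))=c(\vec A;S_j(\vec V))$. For any other value $V$, put $S_j(V)=\lambda z.T_j(V\,z)$ or $S_j(V)=\Lambda a.T_j(V\,a)$, according to its type. All variables introduced here are fresh.

**Lemma 3.7.** *$T_j(N)$ is a term of $\mathcal L$ with the same type as $N$, in the same typing context. It does not depend on the choice of fresh keys and names.*

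*Proof.* Use induction on $j$, proving the same for $S_j$ by an inner induction on the value. Each run preserves types. Each recursive call occurs under binders for exactly the variables that it introduces, so the aliases created so far remain in scope. Reduction commutes with injective renaming of keys and names, and the result contains neither. ∎

**Theorem 3.8 (Completeness).** *Let $N:A$ be a closed typed term of $\mathcal M$, and let $K:A\to1$ be a test in $\mathcal M$. The following are equivalent:*

1. *$K\,N$ halts;*
2. *$K\,T_j(N)$ halts for some $j$;*
3. *$K\,T_j(N)$ halts for all sufficiently large $j$.*

*Proof.* We describe a machine that follows the runs of $K\,N$ and $K\,T_j(N)$ at once. By Lemma 3.3, we may suppress aliases and the types on the typed side. Put $T_\infty(M)=M$, $S_\infty(V)=V$ and $\infty-1=\infty$.

**Closures.** A *closure* is a triple $(X,\rho,i)$. Here $X$ is a typed term, a value, or an evaluation context with typed hole and typed result. The environment $\rho$ maps the free variables of $X$ to value closures. The *fuel* $i$ lies in $\mathbb Z\cup\{\infty\}$.

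A closure has two readings. The left reading $L(X,\rho,i)$ is $X[L\rho]$, where $[L\rho]$ substitutes the left readings of the environment. The right reading is
$$\begin{aligned}
R(M,\rho,i)&=T_i(M)[R\rho] &&\text{for a term closure},\\
R(V,\rho,i)&=S_i(V)[R\rho] &&\text{for a value closure},\\
R(\mathcal E,\rho,i)&=\mathsf{let}\ y=\Box\ \mathsf{in}\ T_i(\mathcal E[y])[R\rho] &&\text{for finite }i,\\
R(\mathcal E,\rho,\infty)&=\mathcal E[R\rho].
\end{aligned}$$
To *look up* $x$, follow environments through closures whose value is a variable, until another value is found. This preserves both readings.

A *state* consists of a term closure and a stack of context closures. Its readings are obtained by nesting. The initial state has the closure $(N,\varnothing,j)$ and the single frame $(K\,\Box,\varnothing,\infty)$. Its readings are $K\,N$ and $K\,T_j(N)$.

**Transitions.** In a state with closure $(M,\rho,i)$, run the open term $M$, choosing keys and names that are fresh for the whole state.

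- **Failure.** If $M$ fails, the machine fails.
- **Return.** Suppose $M$ returns $V$. If the stack is empty, the machine halts. Otherwise pop $(\mathcal E,\rho_1,i_1)$ and continue with
$$(\mathcal E[y],\ \rho_1[y\mapsto(V,\rho,i-1)],\ i_1).$$
- **Call.** Suppose $M$ stops at $\mathcal E[x\,I]$, and looking up $x$ gives $(V_1,\rho_1,i_1)$. Push $(\mathcal E,\rho,i-1)$ and continue with
$$(V_1\,z,\ \rho_1[z\mapsto(I,\rho,i-1)],\ i_1).$$
If $I$ is a type, it is suppressed and no binding is needed.
- **Case.** Suppose $M$ stops at $M'$, needing $x$, and looking up $x$ gives $(c(\vec V),\rho_1,i_1)$. Continue with
$$(M'[c(\vec y)/x],\ \rho[\vec y\mapsto(\vec V,\rho_1,i_1)],\ i-1).$$

Fuel has no influence on which transitions are taken. An infinite run of the machine has infinitely many calls or cases, because returns shorten the stack.

**The left reading.** Steps persist under substitution, so every transition $s\to s'$ gives $L(s)\to^*L(s')$. Thus $L(s)$ is a reduct of the well-typed term $K\,N$. It follows that each lookup finds a value of the required shape.

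After a call or a case, the new open term has a redex in evaluation position, so its run takes at least one step. Hence an infinite run of the machine gives an infinite run of $K\,N$. If the machine fails, then $L(s)$ fails, since errors persist. If the machine halts, then $L(s)$ reaches a value. Therefore $K\,N$ halts if and only if the machine halts.

**The right reading.** Suppose the current fuel $i$ is positive. We claim that a transition $s\to s'$ gives $R(s)\to^*R(s')$. If $i=\infty$, the right reading first repeats the open run of $M$. If $i$ is finite, Def. 3.6 has already placed the outcome of that run at the top of $T_i(M)$. From there:

- A return passes $R(V,\rho,i-1)$ to the top frame. This takes one $\mathsf{let}$ step if the frame has finite fuel, and no step otherwise.
- A call applies $R(V_1,\rho_1,i_1)$ to $R(I,\rho,i-1)$ inside the reading of the new frame. If $i_1$ is finite, the function is $\lambda z.T_{i_1}(V_1\,z)[R\rho_1]$, and one $\beta$-step gives $R(s')$. If $i_1=\infty$, the term is already $R(s')$.
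- In a case, $x$ reads as $c(R(\vec V,\rho_1,i_1))$. If $i$ is finite, one step selects the branch $R(s')$. If $i=\infty$, the term is already $R(s')$.

Suppose the machine halts after $m$ transitions, and take $j>m$. Each transition lowers the least fuel by at most one, so all fuel stays positive. Hence $K\,T_j(N)$ reaches a value. This proves that 1 implies 3, and 3 clearly implies 2.

Finally, suppose the machine does not halt, and let $j$ be arbitrary. If the current fuel ever drops to zero or below, the right reading has $\Omega$ in evaluation position. If the machine fails with positive fuel, the right reading has $\Omega$ or a failing term there.

Otherwise the machine runs forever with positive fuel. Each call or case either takes a step on the right, or leads to a closure of infinite fuel whose nonempty run is repeated on the right. So the right reading runs forever. In no case does $K\,T_j(N)$ halt, which proves that 2 implies 1. ∎

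## 4 Full Abstraction

For a closed term $M:A$ of $\mathcal L$, write $[\![M]\!]={\downarrow}_A M$. An untyped context of $\mathcal M$ represents arbitrary untyped code linked with compiled modules that share the master key.

Thm. 3.8 can also be used to approximate a test $K$. To do so, regard $K$ as the term under study and $\lambda f.\,f\,N$ as the test.

**Corollary 4.1 (Retraction).** *For every closed type $A$ of $\mathcal L$ and closed term $N:A$ of $\mathcal M$, we have ${\uparrow}_A{\downarrow}_A N\approx N$.*

*Proof.* Let $K$ be a test. By two uses of Thm. 3.8, $K({\uparrow}_A{\downarrow}_A N)$ halts if and only if $T_i(K)({\uparrow}_A{\downarrow}_A T_j(N))$ halts for some $i,j$. By Thm. 3.5, this holds if and only if $T_i(K)\,T_j(N)$ halts for some $i,j$. By Thm. 3.8 again, that is equivalent to the halting of $K\,N$. ∎

**Theorem 4.2 (Full abstraction).** *For closed terms $M,N:A$ of $\mathcal L$, the following are equivalent:*

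1. *$M\approx N$ in $\mathcal L$;*
2. *$[\![M]\!]\approx[\![N]\!]$ in $\mathcal M$;*
3. *$\mathsf{comp}(M)\approx\mathsf{comp}(N)$ in $\lambda_{\mathsf{seal}}$.*

*Proof.* Throughout we use Lemma 2.1.

**1 implies 2.** Given an untyped test $t$ of $\mathcal M$, form the typed term
$$K_t=\lambda x.\ {\uparrow}_1\big((\lambda u.\star)\,(t\,({\downarrow}_A x))\big)\ :\ A\to1.$$
Then $t\,[\![M]\!]$ halts if and only if $K_t\,M$ halts. By Thm. 3.8, this holds if and only if $T_j(K_t)\,M$ halts for some $j$. The same is true for $N$. Each $T_j(K_t)$ belongs to $\mathcal L$, so it cannot separate $M$ from $N$.

**2 implies 3.** A test $t$ of $\lambda_{\mathsf{seal}}$ is also a test of $\mathcal M$. The term $t\,\mathsf{comp}(M)$ begins by choosing a key $k$ that does not occur in $t$, and so reaches the erasure of $t\,[\![M]\!]$. By Lemma 3.4, these terms halt together. The same holds for $N$.

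**3 implies 1.** Let $K$ be a test of $\mathcal L$. Then $K^\sharp$ is a test of $\lambda_{\mathsf{seal}}$. By Lemma 3.4 and Thm. 3.5, $K^\sharp\,\mathsf{comp}(M)$ halts if and only if $K\,M$ does. The same holds for $N$. ∎

The terms $T_j(K_t)$ depend only on the attacker and the type. One sequence of typed tests therefore simulates the attacker against every compiled program of that type.

## 5 Types as Idempotents

Call a closed untyped term of $\mathcal M$ a *program*. Scott's operators are all obtained from one program, the compiled polymorphic identity:
$$E=[\![\Lambda a.\lambda x.x]\!],\qquad E_A=E\,\ulcorner A\urcorner .$$

**Theorem 5.1 (Idempotent semantics).** *Let $A,B$ be closed types of kind $*$. Let $e$ be a program, and let $w,w'$ be programs that are values.*

1. *$E_A(E_A\,e)\approx E_A\,e$, and $E_{A\to B}\,w\,w'\approx E_B(w\,(E_A\,w'))$.*
2. *$E_A[\![M]\!]\approx[\![M]\!]$ for every closed $M:A$. For closed well-typed applications, $[\![M\,N]\!]\approx[\![M]\!]\,[\![N]\!]$ and $[\![M\,C]\!]\approx[\![M]\!]\,\ulcorner C\urcorner$, where the type $C$ may have any kind.*
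3. *$E_A\,e\approx e$ if and only if $e$ is the limit of a sequence $[\![M_j]\!]$ with closed terms $M_j:A$ of $\mathcal L$.*

*Proof.* Call two terms *joinable* if they have a common reduct or neither halts. Joinable terms are equivalent. By rules (2), (7) and (5), $E_A\,e$ is joinable with ${\downarrow}_A{\uparrow}_A e$.

Idempotence and $E_A[\![M]\!]\approx[\![M]\!]$ now follow from Cor. 4.1. For the arrow equation, if ${\uparrow}_A w'$ does not halt, neither side does. If it returns $V$, both sides are equivalent to ${\downarrow}_B{\uparrow}_B(w\,({\downarrow}_A V))$, by rules (4) and (5).

For $M:A\to B$, rule (5) makes $[\![M]\!]\,[\![N]\!]$ joinable with ${\downarrow}_B(M\,({\uparrow}_A{\downarrow}_A N))$, and Cor. 4.1 applies. By rule (7), $[\![M]\!]\,\ulcorner C\urcorner$ is joinable with $[\![M\,C]\!]$.

For item 3, Thm. 3.8 with the tests $K_t$ shows that ${\downarrow}_A{\uparrow}_A e$ is the limit of $[\![T_j({\uparrow}_A e)]\!]$. This gives one direction. Conversely, let $e$ be the limit of $[\![M_j]\!]$. Using the tests $\lambda x.\,t\,(E_A\,x)$, we see that $E_A\,e$ is the limit of $E_A[\![M_j]\!]\approx[\![M_j]\!]$. Two limits of the same sequence pass the same tests, so $E_A\,e\approx e$. ∎

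**Semi-decidability.** The equations in items 1 and 2 form a recursively enumerable set. The congruence they generate is therefore recursively enumerable, and it is contained in $\approx$. Being a fixed point modulo this congruence is semi-decidable, as the programme of [2] requires. Every compiled term is such a fixed point, and every such fixed point is a limit of compiled terms.

**The pure $\lambda$-calculus.** One might hope to do without sealing and work in the pure calculus. A polymorphic term would receive a code $a$ for its type argument, and a term $E$ would decode it as an idempotent. A term $R$ would build the code of a function type. The next theorem shows that this collapses in $\mathcal H^*$, the theory of observational equivalence for head normalization. Its hypotheses hold in particular if the two equations hold by $\beta\eta$-conversion. The proof is in Appendix B.

**Theorem 5.2 (Degeneracy).** *Let $E$ and $R$ be closed pure $\lambda$-terms such that, in $\mathcal H^*$,*
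$$E\,a\,(E\,a\,z)=E\,a\,z,\qquad E\,(R\,a\,b)\,z=\lambda y.\,E\,b\,(z\,(E\,a\,y)).$$
*Then $E\,a\,z=z$ or $E\,a\,z=E\,a\,\Omega$ in $\mathcal H^*$.*

In the first case every type denotes the identity. In the second, every type has a single element.

## 6 Conclusion

Higher-order polymorphism can be enforced exactly by untyped monitors. They give a fully abstract compiler (Thm. 4.2) and an interpretation by idempotents whose fixed points are the limits of typed terms (Thm. 5.1).

**Related work.** The paired, type-directed operators come from contracts [8] and from Barenbaum [2]. From [2] we also take explicit instantiation by untyped code and the comparison of whole neutral types at higher kinds. Wrappers that seal abstract values are due to Pierce and Sumii [18, 21], and were developed in [9, 13].

Neis, Dreyer and Rossberg [17] pass types at run time and generate fresh type names, as we do. Their wrappers leave values unchecked at types chosen by the context, and their embedding also falls to the universal type [6]. The diagnosis that lexical scope must be enforced is due to Devriese, Patrignani and Piessens [5, 6]. Labrada et al. [10] pursue it for gradual typing.

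The closest positive result is full abstraction for simple types by approximate back-translation [7]. That proof approximates a universal type in the source. Ours approximates the attacker's behaviour, so it needs no such type. The approximants are a form of Turchin's driving [22] and of Lassen's eager normal form trees [11]. The soundness proof follows the familiar principle that casts do not disturb well-typed code [23].

**Limitations.** Our calling convention is not that of Sumii and Pierce, because untyped code passes descriptors when it chooses a type. Modules that exchange abstract types directly must share a master key. The proof of completeness relies on the absence of mutable state. Finally, the semi-decidable congruence of Sec. 5 is only a part of contextual equivalence.

**Future work.** We leave open whether some wrapper in $\lambda_{\mathsf{seal}}$ is fully abstract while accepting completely erased clients. Such a wrapper would have to recover the scope of each instantiation without being told. It would also be useful to know whether Thm. 3.8 extends to dependent types, where boundaries must compare terms as well as types.

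## A Properties of the Calculi

### A.1 Context lemma (Lemma 2.1)

Tests give contexts. Conversely, suppose that $e$ and $e'$ halt under the same tests. Then they halt in the same closed evaluation contexts $\mathcal E$. To see this, use the test $\lambda x.\mathcal E[x]$, discarding the result and crossing a boundary at type $1$ if necessary. Inserting identity redexes does not affect halting, so we may assume that neither term is a value.

Let $C$ be a closed context with any number of holes, and suppose $C[e]$ halts in $m$ steps. We show by induction on $m$ that $C[e']$ halts. This is immediate if $C$ is a value. If no hole is in evaluation position, then $C$ takes a step independently of its filling, and the induction hypothesis applies.

Otherwise $C=\mathcal E[\Box]$, where $\mathcal E$ may have further holes. Fill the distinguished hole with $e$. The next step is now inside $e$, so the preceding case applies. It shows that $\mathcal E'[e]$ halts, where $\mathcal E'$ has $e'$ in the remaining holes. Hence $\mathcal E'[e']=C[e']$ halts. The other direction is symmetric. ∎

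### A.2 Implementation (Lemma 3.4)

Write the monitors as one recursive function $G$ of a direction, a normal descriptor and a value, using the fixed-point encoding of Sec. 2. Then ${\downarrow}_\tau$ is the value $\lambda v.\,G(\mathsf{down},\ulcorner\tau\urcorner,v)$, and likewise for ${\uparrow}_\tau$. In each clause of Def. 3.1, $G$ first computes the normal descriptors needed on the right-hand side, and then continues with that right-hand side.

Erase a boundary to the application of the corresponding value. Erase $\langle{\downarrow}_\tau V\rangle$ and $\langle{\uparrow}_\tau w\rangle$ to the sealed value or function given by Def. 3.1. This erasure commutes with substitution and preserves values and evaluation contexts. Each rule (1)–(9) is simulated by at least one step, using the matching clause of Def. 3.1.

The ordinary rules are also simulated. Erased bracketed values of negative type are functions. Erased tokens and certificates are sealed with $k$, so unsealing them with a key of the untyped side takes the second branch, as in $\mathcal M$.

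Among the erasures of untyped values, only certificates are sealed with $k$ and tagged $\mathsf{inl}$. Only tokens are sealed with $k$ and tagged $\mathsf{inr}$. The implemented checks therefore accept exactly what rules (3), (7) and (9) accept, and an error erases to a term that gets stuck.

A closed term of $\mathcal M$ halts, runs forever, or reaches an error. Its erasure respectively halts, runs forever, or gets stuck. ∎

## B Degeneracy in the Pure $\lambda$-Calculus (Thm. 5.2)

By the *tree* of a term we mean its Nakajima tree: its Böhm tree with every node $\eta$-expanded infinitely often. Write $M\sqsubseteq N$ if the tree of $M$ results from that of $N$ by replacing subtrees with $\bot$.

We use the Hyland–Wadsworth theorem in Nakajima's form [16; 3, Chs. 16 and 19]. It states that $\sqsubseteq$ is a precongruence containing $\beta\eta$-conversion, with least element $\Omega$, whose induced equality is $\mathcal H^*$. All equations below are in $\mathcal H^*$.

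Substituting for a variable $z$ leaves a node unchanged unless that node or one of its ancestors has head $z$. In particular, if $z$ does not occur in the tree of $F\,z$, then $F\,z=F\,\Omega$. In the two lemmas, $F$ has no free variable other than $a$.

**Lemma B.1.** *If $F(F\,z)\sqsubseteq F\,z$ and $F\,z$ has head $a$, then $z$ does not occur in the tree of $F\,z$.*

*Proof.* Otherwise take a node with head $z$ at minimal depth. Substituting $F\,z$ for $z$ leaves its ancestors unchanged and gives this node the head $a$. This contradicts $F(F\,z)\sqsubseteq F\,z$. ∎

**Lemma B.2.** *If $F(F\,z)\sqsubseteq F\,z$ and $F[u/a]\,z=z$ for some closed $u$, then $F\,z=z$.*

*Proof.* We show by induction on $d$, for all such $F$, that the trees of $F\,z$ and $z$ agree at depths below $d$.

Since $F[u/a]\,z=z$, the term $F\,z$ is solvable, its head is $a$ or $z$, and $z$ occurs in its tree. By Lemma B.1, the head is $z$. Instantiating $a$ by $u$ shows that we may write
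$$F\,z=\lambda y_1\ldots y_n.\,z\,M_1\cdots M_n,\qquad M_i[u/a]=y_i,$$
where $n$ can be made arbitrarily large by $\eta$-expansion.

Let $M_i'=M_i[F\,z/z]$. Then $F(F\,z)=\lambda\vec y.\,z\,\vec M[\vec M'/\vec y]$, so the hypothesis gives $M_i[\vec M'/\vec y]\sqsubseteq M_i$. Let $F_i=\lambda y_i.\,M_i^\Omega$, where $M_i^\Omega$ has $\Omega$ substituted for $z$ and for every $y_l$ with $l\ne i$. By monotonicity,
$$F_i(F_i\,y_i)\ \sqsubseteq\ M_i[\vec M'/\vec y]\ \sqsubseteq\ M_i .$$
Substituting $\Omega$ for those same variables gives $F_i(F_i\,y_i)\sqsubseteq F_i\,y_i$. Also $F_i[u/a]\,y_i=y_i$.

By induction, $F_i\,y_i$ agrees with $y_i$ below depth $d$. The tree of $y_i$ contains no $\bot$, and $F_i\,y_i\sqsubseteq M_i$, so $M_i$ agrees with $y_i$ there too. Hence $F\,z$ agrees with $z$ below depth $d+1$. ∎

*Proof of Thm. 5.2.* If $E\,a\,z$ is unsolvable, the second alternative holds. If its head is $a$, the second alternative follows from Lemma B.1.

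Suppose its head is the $i$-th bound variable. The same is then true of every substitution instance. The left side of the arrow equation has the $i$-th bound variable as its head, while the right side has the $(i+1)$-th. This is impossible.

The remaining case is that the head is $z$. Choose a closed $u$ with $u=R\,u\,u$, and put $J=E\,u$. Write $J\,z=\lambda y_1\ldots y_n.\,z\,M_1\cdots M_m$. The difference $m-n$ is determined by the tree, and it doubles in $J(J\,z)$. Idempotence therefore gives $m=n$.

Iterating the arrow equation gives
$$J\,z\,y_1\cdots y_n=J\,\big(z\,(J\,y_1)\cdots(J\,y_n)\big).$$
The right side has head $z$, and its first $n$ arguments are $J\,y_1,\ldots,J\,y_n$. Thus $M_i=J\,y_i$ for each $i$. Induction on depth now gives $J\,z=z$. Lemma B.2, applied to $F=E\,a$, yields $E\,a\,z=z$. ∎
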